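\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title{The domain of an indeterminate Jacobi operator:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(T,D(T))$ be the Jacobi operator of an indeterminate Hamburger moment
problem, and let $\fp_z,\fq_z$ be the sequences of values at $z\in\C$ of the
polynomials of the first and second kind. Berg and Szwarc determined which
vectors $\fp_u+\alpha\fp_v$, $\fq_u+\beta\fq_v$ and $\fp_u+\gamma\fq_v$ lie in
$D(T)$. We prove their theorem directly from the definition of $D(T)$. We use
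that the Jacobi matrix is symmetric and tridiagonal, and that two homogeneous
linear equations in three unknowns have a non-zero solution. No extension
theory and no properties of the Nevanlinna functions beyond their definition
are needed, and one computation covers all linear combinations of
$\fp_u,\fq_u,\fp_v,\fq_v$.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\R$ with moments
$$
s_n=\int x^n\,d\mu(x),\quad n\ge 0.
$$
We assume throughout that the moment problem is {\it indeterminate}, so that
some other positive measure has the same moments. General references are
\cite{Ak}, \cite{Sch} and \cite{S}, and our notation is that of \cite{B:S1}.

The orthonormal polynomials $p_n$ of $\mu$, taken with positive leading
coefficients, satisfy $p_0=1$ and
\begin{equation}\label{eq:3term}
xp_n(x)=a_{n-1}p_{n-1}(x)+b_np_n(x)+a_np_{n+1}(x),\quad n\ge 0,
\end{equation}
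where $a_n>0$, $b_n\in\R$, and terms with index $-1$ are omitted. The
coefficients form the symmetric tridiagonal {\it Jacobi matrix} $J$, which we
let act on every complex sequence $c=(c_n)_{n\ge0}$ by
\begin{equation}\label{eq:J}
(Jc)_n=a_{n-1}c_{n-1}+b_nc_n+a_nc_{n+1},\quad n\ge 0.
\end{equation}
We write $(e_n)_{n\ge 0}$ for the standard basis of $\ell^2$ and $\mathcal F$
for its linear span.

\begin{defn}
The closure in $\ell^2$ of the restriction of $J$ to $\mathcal F$ is called the
Jacobi operator and is denoted $(T,D(T))$.
\end{defn}

Convergence in $\ell^2$ implies convergence of each coordinate, so $Tc=Jc$ for
$c\in D(T)$. Thus $c\in D(T)$ means that $c,Jc\in\ell^2$ and that there are
vectors $c^{(k)}\in\mathcal F$ with
\begin{equation}\label{eq:closure}
c^{(k)}\to c,\quad Jc^{(k)}\to Jc\quad\mbox{in }\ell^2.
\end{equation}

Our aim is a short proof of the main theorem of Berg and Szwarc \cite{B:S1},
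stated below as Theorem~\ref{thm:main}. The whole proof is in Section 2.
Section 3 contains an application to the self-adjoint extensions of $T$. In
Section 4 we show that the identities between the Nevanlinna functions which
enter the original proof now come out as consequences.

To state the theorem we need the polynomials of the second kind
$$
q_n(z)=\int\frac{p_n(z)-p_n(x)}{z-x}\,d\mu(x),\quad n\ge0.
$$
Note that $q_0=0$. It is classical that indeterminacy implies
\begin{equation}\label{eq:l2}
\fp_z:=(p_n(z))_{n\ge0}\in\ell^2,\quad \fq_z:=(q_n(z))_{n\ge0}\in\ell^2,
\quad z\in\C,
\end{equation}
see \cite[Theorem 3]{S} or \cite[Theorem 6.16]{Sch}. This is already needed to
formulate the theorem, and it is the only result quoted in the proof. We also
have
\begin{equation}\label{eq:pq}
J\fp_z=z\fp_z,\quad J\fq_z=z\fq_z+e_0,\quad z\in\C.
\end{equation}
The first equation is \eqref{eq:3term}, and it gives the second one because
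$$
(J\fq_z)_n=\int\frac{zp_n(z)-xp_n(x)}{z-x}\,d\mu(x)
=zq_n(z)+\int p_n\,d\mu=zq_n(z)+\delta_{n,0}.
$$

For $x,y\in\ell^2$ put $x\cdot y=\sum_{n=0}^\infty x_ny_n$, without complex
conjugation. The {\it Nevanlinna functions} of two variables, which go back to
Buchwalter and Cassier \cite{Bu:Ca}, are normalized in \cite{B:S1} as
\begin{equation}\label{eq:ABCD}
\begin{aligned}
A(u,v)&=(u-v)\,\fq_u\cdot\fq_v, &\quad B(u,v)&=-1+(u-v)\,\fp_u\cdot\fq_v,\\
C(u,v)&=1+(u-v)\,\fq_u\cdot\fp_v, &\quad D(u,v)&=(u-v)\,\fp_u\cdot\fp_v.
\end{aligned}
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{B:S1}}]\label{thm:main}
None of the vectors $\fp_z,\fq_z$, $z\in\C$, lies in $D(T)$. For all
$u,v,\alpha,\beta,\gamma\in\C$ the following equivalences hold.
\begin{enumerate}
\item[(i)] $\fp_u+\alpha\fp_v\in D(T)\iff D(u,v)=0$ and $\alpha=B(u,v)$.
\item[(ii)] $\fq_u+\beta\fq_v\in D(T)\iff A(u,v)=0$ and $\beta=-C(u,v)$.
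\item[(iii)] $\fp_u+\gamma\fq_v\in D(T)\iff B(u,v)=0$ and $\gamma=-D(u,v)$.
\end{enumerate}
In particular, no vector $\fp_u+\gamma\fq_u$ lies in $D(T)$.
\end{thm}

All these assertions are special cases of one statement, which is the one we
prove.

\begin{thm}\label{thm:four}
Let $u,v,\kappa,\la,\sigma,\tau\in\C$. The vector
$$
c=\kappa\fp_u+\la\fq_u+\sigma\fp_v+\tau\fq_v
$$
lies in $D(T)$ if and only if
\begin{equation}\label{eq:cond}
\sigma=\kappa B(u,v)+\la A(u,v),\quad \tau=-\kappa D(u,v)-\la C(u,v).
\end{equation}
\end{thm}

The proof of Theorem~\ref{thm:main} in \cite{B:S1} starts from von Neumann's
decomposition of $D(T^*)$ at an auxiliary non-real point. It computes the
components of $\fp_z,\fq_z$ in the two deficiency spaces and then solves a
linear system for each of (i)--(iii). This requires a determinant lemma,
identities between the Nevanlinna functions at three points, the reality of
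certain zeros, and the fact that two quotients of Nevanlinna functions are Pick
functions. The sequel \cite{B:S2} quotes the theorem without a new proof.

A shorter proof than that of \cite{B:S1} can be assembled from earlier work, the
closest being that of Yafaev. In \cite[Lemma 2.6]{Y} he shows that
\eqref{eq:cond} is sufficient when $v=0$, and his argument adapts to other $v$.
It depends on constructing a bounded right inverse of $T^*-zI$ by variation of
constants. Necessity for $v=0$ then follows from the direct decomposition
\begin{equation}\label{eq:direct}
D(T^*)=D(T)\oplus\C\fp_0\oplus\C\fq_0,
\end{equation}
a form of von Neumann's formula, see \cite[Lemma 6.22]{Sch} and compare
\cite[Theorem 2.6]{S}. Alternatively, one can combine von Neumann's formula with
Green's formula, as is customary in the limit circle case. We therefore claim
no real novelty for the statement of Theorem~\ref{thm:four}. The point of the
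proof below is that the adjoint, the deficiency spaces, the right inverse and
the Wronskian identities can all be left out. A counting argument,
Lemma~\ref{thm:three}, replaces them.

\section{Preliminaries and proof of Theorem~\ref{thm:main}}

The first lemma uses that $J$ is symmetric, the second that it is tridiagonal.

\begin{lem}\label{thm:test}
If $c\in D(T)$ and $v\in\C$, then
$$
(Jc-vc)\cdot\fp_v=0,\quad (Jc-vc)\cdot\fq_v=c_0.
$$
\end{lem}

\begin{proof}
For $c\in\mathcal F$ and $y\in\{\fp_v,\fq_v\}$ we have
$(Jc-vc)\cdot y=c\cdot(Jy-vy)$, since $J$ is symmetric and the sums are finite.
For such $c$ the two equations therefore follow from \eqref{eq:pq}. By
\eqref{eq:l2} they are preserved under the limit \eqref{eq:closure}.
\end{proof}

\begin{lem}\label{thm:three}
Suppose that $f,g,h$ and $Jf,Jg,Jh$ lie in $\ell^2$. Then
$\alpha f+\beta g+\gamma h\in D(T)$ for some non-zero
$(\alpha,\beta,\gamma)\in\C^3$.
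\end{lem}

\begin{proof}
Let $P_nc=(c_0,\ldots,c_n,0,0,\ldots)$. By \eqref{eq:J}, every sequence $c$
satisfies
\begin{equation}\label{eq:cut}
JP_nc-P_nJc=a_n(c_ne_{n+1}-c_{n+1}e_n).
\end{equation}
For each $n$ choose a unit vector $(\alpha_n,\beta_n,\gamma_n)\in\C^3$ such that
the coordinates $n$ and $n+1$ of $c^{(n)}:=\alpha_nf+\beta_ng+\gamma_nh$ vanish.
This is possible because these are two homogeneous equations in three unknowns.

Along a subsequence the unit vectors converge to a unit vector
$(\alpha,\beta,\gamma)$. With $c:=\alpha f+\beta g+\gamma h$ we then have
$c^{(n)}\to c$ and $Jc^{(n)}\to Jc$ in $\ell^2$. The $P_n$ are contractions
tending strongly to the identity, so along the subsequence \eqref{eq:cut} gives
$$
P_nc^{(n)}\to c,\quad JP_nc^{(n)}=P_nJc^{(n)}\to Jc.
$$
As $P_nc^{(n)}\in\mathcal F$, this shows that $c\in D(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
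From \eqref{eq:pq} and $p_0=1$, $q_0=0$ we get
$$
Jc-vc=(u-v)(\kappa\fp_u+\la\fq_u)+(\la+\tau)e_0,\quad c_0=\kappa+\sigma.
$$
By the definitions \eqref{eq:ABCD} it follows that
\begin{align*}
(Jc-vc)\cdot\fp_v&=\kappa D(u,v)+\la C(u,v)+\tau,\\
(Jc-vc)\cdot\fq_v-c_0&=\kappa B(u,v)+\la A(u,v)-\sigma.
\end{align*}
If $c\in D(T)$, both expressions vanish by Lemma~\ref{thm:test}, and this is
\eqref{eq:cond}.

Conversely, assume \eqref{eq:cond}. By \eqref{eq:l2} and \eqref{eq:pq},
Lemma~\ref{thm:three} applies to $\kappa\fp_u+\la\fq_u$, $\fp_v$, $\fq_v$ and
gives a non-zero triple $(\rho,\sigma',\tau')$ with
$$
\rho(\kappa\fp_u+\la\fq_u)+\sigma'\fp_v+\tau'\fq_v\in D(T).
$$
The implication already proved, applied to this vector, forces
$\sigma'=\rho\sigma$ and $\tau'=\rho\tau$. Hence $\rho\neq0$ and the vector
equals $\rho c$, so $c\in D(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
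For $\kappa=\la=0$, Theorem~\ref{thm:four} says that
\begin{equation}\label{eq:indep}
\sigma\fp_v+\tau\fq_v\in D(T)\iff\sigma=\tau=0.
\end{equation}
Since $v$ is arbitrary, this contains the first and the last assertion. The
equivalences (i), (ii), (iii) are the cases
$$
(\kappa,\la,\sigma,\tau)=(1,0,\alpha,0),\quad(0,1,0,\beta),\quad(1,0,0,\gamma)
$$
of Theorem~\ref{thm:four}, respectively.
\end{proof}

\begin{rem}{\rm
Lemma~\ref{thm:test} is the easy half of the usual description of $D(T)$ by
boundary conditions at infinity. The conclusion of Lemma~\ref{thm:three} is the
classical bound $\dim D(T^*)/D(T)\le 2$. That bound is normally obtained by
identifying $T^*$, finding the deficiency spaces and applying von Neumann's
formula \cite[Section 80]{A:G}. The idea of adjusting a function so that it can
be continued by zero is familiar from differential operators, cf.\ \cite{N},
and approximation from $\mathcal F$ also appears in
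\cite[Proposition 2.4]{Y}. We know of no reference for the counting proof given
above.}
\end{rem}

\section{Self-adjoint extensions}

Write $x\equiv y$ when $x-y\in D(T)$. Theorem~\ref{thm:four} shows that for
$u,v\in\C$
\begin{equation}\label{eq:N}
\begin{pmatrix}\fp_u\\ \fq_u\end{pmatrix}\equiv
N(u,v)\begin{pmatrix}\fp_v\\ \fq_v\end{pmatrix},\quad
N(u,v):=\begin{pmatrix}-B(u,v)&D(u,v)\\-A(u,v)&C(u,v)\end{pmatrix},
\end{equation}
where the congruence is read row by row.

By \cite[Theorem 6.23]{Sch}, the self-adjoint extensions $T_t$,
$t\in\R\cup\{\infty\}$, of $T$ in $\ell^2$ are the restrictions of $J$ to
$$
D(T_t)=D(T)+\C(\fq_0+t\fp_0),\ t\in\R,\qquad D(T_\infty)=D(T)+\C\fp_0.
$$
We abbreviate $A(z)=A(z,0)$, and likewise for $B,C,D$. The next result contains
\cite[Corollary 3.5]{B:S1}, which treats a single vector $\fp_z$ or $\fq_z$. The
same comparison of coefficients is made in the proof of \cite[Theorem 2.7]{Y}.

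\begin{cor}
Let $c=\sum_{j=1}^m(\kappa_j\fp_{z_j}+\la_j\fq_{z_j})$ with
$z_j,\kappa_j,\la_j\in\C$, and put
$$
X=\sum_{j=1}^m\bigl(\kappa_jB(z_j)+\la_jA(z_j)\bigr),\quad
Y=\sum_{j=1}^m\bigl(\kappa_jD(z_j)+\la_jC(z_j)\bigr).
$$
Then
\begin{align*}
c\in D(T)&\iff X=Y=0,\\
c\in D(T_t)&\iff X+tY=0,\quad t\in\R,\\
c\in D(T_\infty)&\iff Y=0.
\end{align*}
\end{cor}

\begin{proof}
By \eqref{eq:N} we have $c\equiv-X\fp_0+Y\fq_0$, and by \eqref{eq:indep} the
vectors $\fp_0,\fq_0$ are linearly independent modulo $D(T)$. The three
conditions on $c$ therefore say that $(-X,Y)$ is zero, a multiple of $(t,1)$,
and a multiple of $(1,0)$, respectively.
\end{proof}

\section{Appendix}

The first equation below is the matrix form of the four formulas in
\cite[Theorem 5.1]{B:S1}, and the second is the classical determinant identity.
Neither was used above.

\begin{cor}
For $u,v,w\in\C$,
$$
N(u,v)=N(u,w)N(w,v),\quad A(u,v)D(u,v)-B(u,v)C(u,v)=1.
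$$
\end{cor}

\begin{proof}
By \eqref{eq:N}, both $N(u,v)$ and $N(u,w)N(w,v)$ express $\fp_u,\fq_u$ in terms
of $\fp_v,\fq_v$ modulo $D(T)$, so they are equal by \eqref{eq:indep}. In
particular, $N(u,v)N(v,u)=N(u,u)$ is the identity matrix. Its upper left entry
gives the second equation, because $A(v,u)=-A(u,v)$ and $B(v,u)=-C(u,v)$ by
\eqref{eq:ABCD}.
\end{proof}

\end{document}
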